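\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\AB}{\mathrm{A}\to\mathrm{B}}
\newcommand{\BA}{\mathrm{B}\to\mathrm{A}}
\newcommand{\post}{\mathrm{post}}
\newcommand{\suf}{\mathrm{suf}}
\newcommand{\tp}{\mathrm{T}}
\newcommand{\fopt}{f_{\mathrm{opt}}}

\begin{document}

\title{A Short Proof of the Convergence of Orthogonal/Vector AMP
With and Without Long Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of Takeuchi's theorem that the state
evolution of Bayes-optimal orthogonal/vector approximate
message-passing (AMP) is unchanged by long memory and converges. The
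errors of the linear and nonlinear modules are realized on one Brownian
motion, where they obey the same orthogonality relation. This relation
gives the equivalence by cancelling one factor and the convergence by
expanding one square. The proof needs no large-system theorem, no
positive definiteness of covariance matrices, and no derivative of the
minimum mean-square error.
\end{abstract}

\section{Introduction}
Let a signal $\bs{x}\in\mathbb{R}^{N}$ with independent and identically
distributed (i.i.d.) elements be observed through
\begin{equation} \label{model}
\bs{y}=\bs{A}\bs{x}+\bs{w},\quad
\bs{w}\sim\mathcal{N}(\bs{0},\sigma^{2}\bs{I}_{M}),
\end{equation}
where $\sigma^{2}>0$, the matrix $\bs{A}\in\mathbb{R}^{M\times N}$ is
known, and $\bs{A}$, $\bs{x}$, $\bs{w}$ are independent. The large
system limit means $M,N\to\infty$ at a fixed ratio $\delta=M/N$.

Orthogonal/vector approximate message-passing
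(OAMP)~\cite{Ma17,Rangan19} extends AMP~\cite{Donoho09} to
right-orthogonally invariant matrices. Its limiting mean-square error
(MSE) follows a scalar recursion, called state
evolution~\cite{Rangan19,Takeuchi20}. Long-memory (LM)
OAMP~\cite{Takeuchi22,Takeuchi22J} combines all past messages, so its
state evolution acts on covariance matrices of growing size.
Takeuchi~\cite[Theorem~2]{Takeuchi22} proved that, in the Bayes-optimal
case, the two recursions agree and the error covariances converge, both
on and off the diagonal. Our aim is a simpler proof of this theorem.

Three earlier arguments are relevant. The original proof uses a
sufficient statistic for $t+1$ correlated measurements, a determinant,
and a chain of degraded channels. It takes the positive definiteness of
the covariance matrices as an input. Liu
\emph{et al.}~\cite{LiuSS,LiuISIT} recovered the result from the
orthogonality of minimum MSE (MMSE) estimators and the properties of
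L-banded matrices, whose $(i,j)$ element depends only on $\max\{i,j\}$.
Their monotonicity comes from reading these matrices as covariances of
the actual iterates, through a large-system theorem for Lipschitz
denoisers. For the scalar recursion alone, Ma and
Ping~\cite[Lemma~2]{Ma17} had already shown that the two transfer
functions are monotone, by differentiating the MMSE of each module and
applying Jensen's inequality. See also \cite[Theorem~1]{Reeves19}, and
\cite{Tan26} for a recent use of this monotonicity.

Any proof of the equivalence has to evaluate the correlation between the
errors in two iterations. The point of this paper is that this
evaluation already contains the monotonicity. Hence neither the
large-system input nor the calculus is needed.

The proof has two steps. The first step realizes the errors of both
modules as scalar random variables driven by one Brownian motion. It
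establishes the orthogonality relation~(\ref{orthogonality}) and
deduces that an increment of the extrinsic precision is the mean of a
square, see (\ref{square}). The second step is an induction that tracks
only the last column of each covariance matrix.

Section~\ref{sec2} carries out the first step. Section~\ref{sec3}
recalls LM-OAMP. Section~\ref{sec4} states the recursions and completes
the proof. No result from the references is used in the proofs.

\section{Nested AWGN Measurements} \label{sec2}
We couple additive white Gaussian noise (AWGN) of all variances, as in
the incremental channel of \cite{Guo05}. Let the following be
independent: a signal $X$ with zero mean and unit variance, a variable
$\Lambda\geq0$ with $\E[\Lambda]=1$, a noise
$G\sim\mathcal{N}(0,\sigma^{2})$, and a standard Brownian motion
$\{Z_{v}\}$, so that $\E[Z_{u}Z_{v}]=\min\{u,v\}$.

For $v>0$, put $S_{v}=X+Z_{v}$ and $\fopt(s;v)=\E[X|S_{v}=s]$. Define
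one error variable for each of two modules,
\begin{equation} \label{errors}
D_{\rA,v}=\frac{\sigma^{2}Z_{v}+v\sqrt{\Lambda}\,G}
{\sigma^{2}+v\Lambda},
\quad
D_{\rB,v}=\fopt(S_{v};v)-X.
\end{equation}
We drop the subscript A or B in statements that apply to both. The MSE,
the Onsager coefficient, and the extrinsic variance of a module are
\begin{equation} \label{functions}
\begin{gathered}
m(v)=\E[D_{v}^{2}],\qquad \xi(v)=\frac{m(v)}{v},\\
\phi(v)=\left(\frac{1}{m(v)}-\frac{1}{v}\right)^{-1}.
\end{gathered}
\end{equation}

\begin{lemma} \label{lemma1}
For either module and all $0<v\leq u$:
\begin{itemize}
\item The errors satisfy the orthogonality relation
\begin{equation} \label{orthogonality}
\E[D_{u}D_{v}]=\E[Z_{u}D_{v}]=m(v).
\end{equation}
\item $0<m(v)<v$, so that $0<\phi(v)<\infty$. Moreover,
$\phi_{\rB}(v)\leq1$.
\item $m(v)\leq m(u)$ and $\phi(v)\leq\phi(u)$.
\end{itemize}
\end{lemma}
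\begin{IEEEproof}
We begin with (\ref{orthogonality}). In module~A,
\begin{align}
\E[D_{u}D_{v}|\Lambda]
&=\frac{\sigma^{4}v+\sigma^{2}uv\Lambda}
{(\sigma^{2}+u\Lambda)(\sigma^{2}+v\Lambda)} \label{kernel}\\
&=\frac{\sigma^{2}v}{\sigma^{2}+v\Lambda}
=\E[Z_{u}D_{v}|\Lambda]. \label{kernel2}
\end{align}
This does not depend on $u$, and the case $u=v$ shows that its mean is
$m(v)$. In module~B, $S_{u}-S_{v}$ is independent of $(X,S_{v})$, so
$\fopt(S_{v};v)=\E[X|S_{u},S_{v}]$. Thus $D_{v}$ is orthogonal to every
square-integrable function of $(S_{u},S_{v})$. Both
$D_{u}-D_{v}=\fopt(S_{u};u)-\fopt(S_{v};v)$ and
$Z_{u}-D_{v}=S_{u}-\fopt(S_{v};v)$ are such functions, which proves
(\ref{orthogonality}).

For the second property, (\ref{kernel2}) and $\Pr(\Lambda>0)>0$ give
$0<m_{\rA}(v)<v$. The Gaussian likelihood never vanishes, so the
posterior of $X$ has the same support as the prior, and
$m_{\rB}(v)>0$. Comparison with the estimator $S_{v}/(1+v)$ gives
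$m_{\rB}(v)\leq v/(1+v)$. Hence $m_{\rB}(v)<v$ and
$\phi_{\rB}(v)\leq1$.

For the last property, (\ref{orthogonality}) gives
$m(u)-m(v)=\E[(D_{u}-D_{v})^{2}]\geq0$. Now let
\begin{equation} \label{R}
R_{v}=\frac{D_{v}}{m(v)}-\frac{Z_{v}}{v}.
\end{equation}
The centered variable $Z_{v}-(v/u)Z_{u}$ is independent of
$(X,\Lambda,G,Z_{u})$, and hence of $R_{u}$. Therefore
$\E[R_{u}Z_{v}]=(v/u)\E[R_{u}Z_{u}]=0$, because
$\E[D_{u}Z_{u}]=m(u)$. Using (\ref{orthogonality}) again,
\begin{equation}
\E[R_{u}R_{v}]=\frac{\E[R_{u}D_{v}]}{m(v)}
=\frac{1}{m(u)}-\frac{1}{u}=\frac{1}{\phi(u)}.
\end{equation}
Applying this to the pairs $(v,v)$, $(u,v)$, and $(u,u)$ yields
\begin{equation} \label{square}
\frac{1}{\phi(v)}-\frac{1}{\phi(u)}=\E[(R_{v}-R_{u})^{2}]\geq0,
\end{equation}
so that $\phi(v)\leq\phi(u)$.
\end{IEEEproof}

The identity $\E[D_{u}D_{v}]=m(v)$ also underlies
\cite{Takeuchi22,LiuSS}, and the last property is the monotonicity
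found in \cite{Ma17}. What shortens the proof is that (\ref{square})
derives the latter from (\ref{orthogonality}), for both modules at once.
For module~B, the inequality in (\ref{square}) is a form of Stam's
inequality~\cite{Stam59} with one Gaussian summand, through the relation
between Fisher information and the MMSE~\cite{Rioul11}. Proving Stam's
inequality by an $L^{2}$ projection goes back to
Blachman~\cite{Blachman65}.

\section{Long-Memory OAMP} \label{sec3}
We outline the algorithm of \cite{Takeuchi22} to explain the origin of
(\ref{errors}) and of the recursions below.

\subsection{Long-Memory Processing}
Modules~A and~B exchange estimates of $\bs{x}$, starting with the
estimate $\bs{0}$ sent to module~A. In iteration~$t$, a module holds the
estimates $\bs{x}_{0},\ldots,\bs{x}_{t}$ received so far and a matrix
$\bs{V}_{t}$ that tracks their error covariances. With $\bs{1}$ the
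all-one vector, it forms the optimally damped estimate of
\cite{LiuMAMP},
\begin{equation}
\bs{x}^{\suf}=v\,(\bs{x}_{0},\ldots,\bs{x}_{t})\bs{V}_{t}^{-1}\bs{1},
\quad v=\frac{1}{\bs{1}^{\tp}\bs{V}_{t}^{-1}\bs{1}}.
\end{equation}
It then maps $\bs{x}^{\suf}$ to a posterior estimate $\bs{x}^{\post}$
and sends $(\bs{x}^{\post}-\xi\bs{x}^{\suf})/(1-\xi)$ to the other
module, where $\xi$ is the normalized trace of the Jacobian of that map.

\subsection{Module A (Linear Estimation)}
Here $\bs{x}^{\post}=\bs{x}^{\suf}
+\bs{W}_{v}^{\tp}(\bs{y}-\bs{A}\bs{x}^{\suf})$, with the linear MMSE
filter
$\bs{W}_{v}=v(\sigma^{2}\bs{I}_{M}+v\bs{A}\bs{A}^{\tp})^{-1}\bs{A}$.
Writing $\bs{B}_{v}=\bs{I}_{N}-\bs{W}_{v}^{\tp}\bs{A}$, we have
\begin{equation} \label{resolvent}
\bs{B}_{v}=\sigma^{2}(\sigma^{2}\bs{I}_{N}+v\bs{A}^{\tp}\bs{A})^{-1},
\quad
\bs{W}_{v}=\frac{v}{\sigma^{2}}\bs{A}\bs{B}_{v}.
\end{equation}
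The posterior error is
$\bs{B}_{v}(\bs{x}^{\suf}-\bs{x})+\bs{W}_{v}^{\tp}\bs{w}$. The variable
$D_{\rA,v}$ models its component along an eigenvector of
$\bs{A}^{\tp}\bs{A}$ with eigenvalue $\Lambda$.

\subsection{Module B (Nonlinear Estimation)}
Here $\bs{x}^{\post}=\fopt(\bs{x}^{\suf};v)$, applied element by
element, and this is the output of the algorithm. The variable
$D_{\rB,v}$ models one element of its error.

\section{Main Results} \label{sec4}
\subsection{State Evolution}
We keep only the following parts of the assumptions in
\cite{Takeuchi22}.

\begin{assumption} \label{assumption_x}
The elements of $\bs{x}$ are distributed as a variable $X$ with
$\E[X]=0$ and $\E[X^{2}]=1$.
\end{assumption}

\begin{assumption} \label{assumption_A}
In the large system limit, the spectral distribution of
$\bs{A}^{\tp}\bs{A}$ almost surely tends weakly to the law of a variable
$\Lambda$ with $\E[\Lambda]=1$.
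\end{assumption}

The recursions of \cite{Takeuchi22} generate two symmetric matrices
$\bar{\bs{V}}_{\BA,t}=(\bar{v}_{\BA,i,j})_{i,j=0}^{t}$ and
$\bar{\bs{V}}_{\AB,t}=(\bar{v}_{\AB,i,j})_{i,j=0}^{t}$ from
$\bar{v}_{\BA,0,0}=1$. For $0\leq t'\leq t$, module~A computes
\begin{equation} \label{SE_suf_A}
p_{t}=(\bs{1}^{\tp}\bar{\bs{V}}_{\BA,t}^{\dagger}\bs{1})^{-1},
\end{equation}
\begin{equation} \label{SE_post_A}
\bar{v}_{\rA,t',t}^{\post}=\lim_{N\to\infty}\frac{1}{N}\mathrm{Tr}\bigl(
p_{t}\bs{B}_{p_{t'}}^{\tp}\bs{B}_{p_{t}}
+\sigma^{2}\bs{W}_{p_{t'}}^{\tp}\bs{W}_{p_{t}}\bigr),
\end{equation}
\begin{equation} \label{SE_AB}
\bar{v}_{\AB,t',t}
=\frac{\bar{v}_{\rA,t',t}^{\post}
-\bar{\xi}_{\rA,t'}\bar{\xi}_{\rA,t}\,p_{t}}
{(1-\bar{\xi}_{\rA,t'})(1-\bar{\xi}_{\rA,t})},
\end{equation}
where $\bar{\xi}_{\rA,t}=\bar{v}_{\rA,t,t}^{\post}/p_{t}$. Module~B then
computes
\begin{equation} \label{SE_suf_B}
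q_{t}=(\bs{1}^{\tp}\bar{\bs{V}}_{\AB,t}^{\dagger}\bs{1})^{-1},
\end{equation}
\begin{align}
\bar{v}_{\rB,t'+1,t+1}^{\post}
=\E\bigl[&\{\fopt(X+z_{t'};q_{t'})-X\}\nonumber\\
&\cdot\{\fopt(X+z_{t};q_{t})-X\}\bigr], \label{SE_post_B}
\end{align}
\begin{equation} \label{SE_BA}
\bar{v}_{\BA,t'+1,t+1}
=\frac{\bar{v}_{\rB,t'+1,t+1}^{\post}
-\bar{\xi}_{\rB,t'}\bar{\xi}_{\rB,t}\,q_{t}}
{(1-\bar{\xi}_{\rB,t'})(1-\bar{\xi}_{\rB,t})},
\end{equation}
\begin{equation} \label{SE_BA0}
\bar{v}_{\BA,0,t+1}
=\frac{\bar{v}_{\rB,t+1,t+1}^{\post}}{1-\bar{\xi}_{\rB,t}},
\end{equation}
where $\bar{\xi}_{\rB,t}=\bar{v}_{\rB,t+1,t+1}^{\post}/q_{t}$. The
centered Gaussian family $\{z_{\tau}\}$ is independent of $X$, with
$\E[z_{\tau'}z_{\tau}]=q_{\tau}$ for $\tau'\leq\tau$.

In \cite{Takeuchi22}, $p_{t}$ and $q_{t}$ are denoted by
$\bar{v}_{\BA,t',t}^{\suf}$ and $\bar{v}_{\AB,t',t}^{\suf}$, and the
inverse stands in place of the pseudo-inverse $\dagger$. Thus
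(\ref{SE_suf_A})--(\ref{SE_BA0}) are exactly the recursions of
\cite{Takeuchi22} whenever those are defined.

\subsection{Convergence}
In the notation (\ref{functions}), the state evolution of Bayes-optimal
OAMP without memory~\cite{Ma17,Rangan19,Takeuchi20} reads
\begin{equation} \label{OAMP}
b_{0}=1,\quad a_{t}=\phi_{\rA}(b_{t}),\quad b_{t+1}=\phi_{\rB}(a_{t}).
\end{equation}
The extrinsic variances are $\bar{v}_{\AB,t}=a_{t}$ and
$\bar{v}_{\BA,t}=b_{t}$. The posterior variances are
$\bar{v}_{\rA,t}^{\post}=m_{\rA}(b_{t})$ and
$\bar{v}_{\rB,t+1}^{\post}=m_{\rB}(a_{t})$. Indeed, (\ref{kernel2})
gives $m_{\rA}(v)=v-v^{2}\E[\Lambda/(\sigma^{2}+v\Lambda)]$, which is
the limit of the usual trace formula.

The next theorem contains \cite[Theorem~2]{Takeuchi22}.

\begin{theorem} \label{theorem_main}
Under Assumptions~\ref{assumption_x} and~\ref{assumption_A}, the
recursions (\ref{SE_suf_A})--(\ref{SE_BA0}) are well defined and are
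equivalent to (\ref{OAMP}): for all $0\leq t'\leq t$,
\begin{align}
\bar{v}_{\BA,t',t}&=p_{t}=b_{t}, &
\bar{v}_{\rA,t',t}^{\post}&=m_{\rA}(b_{t}), \label{claim_A}\\
\bar{v}_{\AB,t',t}&=q_{t}=a_{t}, &
\bar{v}_{\rB,t'+1,t+1}^{\post}&=m_{\rB}(a_{t}). \label{claim_B}
\end{align}
The four sequences on the right are positive and non-increasing. In
particular, $\bar{v}_{\rB,t'+1,t+1}^{\post}$ tends to a constant as
$t\to\infty$, uniformly in $t'\leq t$.
\end{theorem}
\begin{IEEEproof}
By Lemma~\ref{lemma1}, $b_{1}\leq1=b_{0}$, and the functions $\phi$ and
$m$ are positive and non-decreasing. Hence $b_{t}$, $a_{t}$,
$m_{\rA}(b_{t})$, and $m_{\rB}(a_{t})$ are positive and non-increasing,
so they converge.

To prove (\ref{claim_A}) and (\ref{claim_B}), we use two identities.
First, if the last column $\bs{V}\bs{e}$ of a symmetric matrix $\bs{V}$
equals $c\bs{1}$ with $c>0$, then
\begin{equation} \label{column}
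\bs{1}^{\tp}\bs{V}^{\dagger}\bs{1}
=\frac{\bs{e}^{\tp}\bs{V}\bs{V}^{\dagger}\bs{V}\bs{e}}{c^{2}}
=\frac{\bs{e}^{\tp}\bs{V}\bs{e}}{c^{2}}=\frac{1}{c}.
\end{equation}
Second, for $v\leq u$ we have $\E[D_{u}D_{v}]=m(v)=\xi(v)v$, so the
factor $1-\xi(u)>0$ cancels in
\begin{equation} \label{cancel}
\frac{\E[D_{u}D_{v}]-\xi(u)\xi(v)v}{\{1-\xi(u)\}\{1-\xi(v)\}}
=\frac{m(v)}{1-\xi(v)}=\phi(v).
\end{equation}

Suppose that (\ref{claim_A}) and (\ref{claim_B}) hold in all iterations
before~$t$, and that the last column of $\bar{\bs{V}}_{\BA,t}$ is
$b_{t}\bs{1}$. This is true for $t=0$.

In module~A, (\ref{column}) gives $p_{t}=b_{t}$. Put
$u=b_{t'}\geq v=b_{t}$. By (\ref{resolvent}), the normalized trace in
(\ref{SE_post_A}) is the average, over the eigenvalues of
$\bs{A}^{\tp}\bs{A}$, of the bounded continuous function of $\Lambda$ in
(\ref{kernel}). Its limit is therefore
$\E[D_{\rA,u}D_{\rA,v}]=m_{\rA}(b_{t})$. Consequently, (\ref{SE_AB}) is
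the left-hand side of (\ref{cancel}), and the last column of
$\bar{\bs{V}}_{\AB,t}$ is $\phi_{\rA}(b_{t})\bs{1}=a_{t}\bs{1}$.

In module~B, (\ref{column}) gives $q_{t}=a_{t}$. Since
$a_{0}\geq\cdots\geq a_{t}$, the variables $z_{\tau}=Z_{a_{\tau}}$ have
the required covariance. With $u=a_{t'}\geq v=a_{t}$, the expectation
(\ref{SE_post_B}) is $\E[D_{\rB,u}D_{\rB,v}]=m_{\rB}(a_{t})$.
Consequently, (\ref{SE_BA}) is the left-hand side of (\ref{cancel}), and
(\ref{SE_BA0}) is its middle term. The last column of
$\bar{\bs{V}}_{\BA,t+1}$ is thus
$\phi_{\rB}(a_{t})\bs{1}=b_{t+1}\bs{1}$, which closes the induction.
\end{IEEEproof}

Like \cite[Theorem~2]{Takeuchi22}, Theorem~\ref{theorem_main} concerns
deterministic recursions. That they describe the algorithms in the large
system limit is a separate fact~\cite{Rangan19,Takeuchi20,Takeuchi22J},
which is neither used nor reproved here. Orthogonal invariance, higher
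moments, and Lipschitz continuity are needed only for that fact.

\subsection{Fixed Point and Invertibility}
We close with two supplements, neither of which is needed for
Theorem~\ref{theorem_main}. The first checks that the limit solves the
fixed-point equations. The second supplies the positive definiteness
that the original proof takes as an input.

\begin{proposition} \label{proposition1}
Under Assumptions~\ref{assumption_x} and~\ref{assumption_A}:
\begin{itemize}
\item The limits $a_{*}$ and $b_{*}$ of $a_{t}$ and $b_{t}$ are positive
and satisfy $a_{*}=\phi_{\rA}(b_{*})$ and $b_{*}=\phi_{\rB}(a_{*})$. The
constant in Theorem~\ref{theorem_main} is $m_{\rB}(a_{*})$.
\item If $\Lambda$ is not constant and $\fopt(\cdot;v)$ is nonlinear for
every $v>0$, then $\bar{\bs{V}}_{\AB,t}$ and $\bar{\bs{V}}_{\BA,t}$ are
positive definite for all $t$.
\end{itemize}
\end{proposition}
\begin{IEEEproof}
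Jensen's inequality applied to (\ref{kernel2}) gives
$m_{\rA}(v)\geq\sigma^{2}v/(\sigma^{2}+v)$, that is,
$\phi_{\rA}\geq\sigma^{2}$. Hence $a_{*}\geq\sigma^{2}$ and
$b_{*}\geq\phi_{\rB}(\sigma^{2})>0$. The function $m_{\rA}$ is
continuous. The function $m_{\rB}$ is the infimum, over bounded
continuous $g$, of the continuous functions
$v\mapsto\E[\{g(S_{v})-X\}^{2}]$. It is thus upper semicontinuous and,
being non-decreasing, right-continuous. Since $a_{t}\downarrow a_{*}$,
we may pass to the limit in (\ref{OAMP}) and (\ref{claim_B}).

For the second property, suppose that $\phi(v)=\phi(u)$ for some $v<u$.
By (\ref{square}), $D_{v}=\xi(v)Z_{v}+m(v)R_{u}$ almost surely. Given
$(X,\Lambda,G,Z_{u})$, the variable $R_{u}$ is fixed and $Z_{v}$ is a
nondegenerate Gaussian. So $D_{v}$ is affine in $Z_{v}$, with the
deterministic slope $\xi(v)$. By (\ref{errors}), this makes $\Lambda$
constant in module~A. In module~B it makes $\fopt(\cdot;v)$ affine, and
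hence linear because $\E[X]=0$. Both cases are excluded, so
$\phi_{\rA}$ and $\phi_{\rB}$ are strictly increasing. Nonlinearity
also makes $S_{v}/(1+v)$ strictly suboptimal, whence $b_{1}<b_{0}$. Thus
$a_{t}$ and $b_{t}$ decrease strictly. By Theorem~\ref{theorem_main},
each of the two matrices is then the covariance of a Brownian motion at
$t+1$ distinct positive times, and is positive definite.
\end{IEEEproof}

The condition on $\Lambda$ cannot be dropped. For a square Haar
orthogonal matrix $\bs{A}$, we have $\Lambda=1$ and $a_{t}=\sigma^{2}$,
so $\bar{\bs{V}}_{\AB,1}=\sigma^{2}\bs{1}\bs{1}^{\tp}$ is singular for
every prior. Theorem~\ref{theorem_main} covers this case as well.

\end{document}
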